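\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open problem}

\begin{document}

\title{Non-uniqueness of the unbounded component\\ in fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fractal percolation in $\IR^d$, every unit cube is cut into $N^d$ subcubes, the subcube in position $j$ is kept with probability $p_j$, and the kept cubes are treated in the same way indefinitely. For $d=2$ and equal probabilities, Chayes, Chayes and Durrett proved that the limit set has at most one unbounded connected component.

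We show that uniqueness can fail in every dimension $d\geq 3$, even if all $p_j$ lie strictly between 0 and 1 and the model has all the symmetries of the cubic lattice. For every $k\geq1$ and all large $N$ there is an open set of parameters for which the limit set a.s.\ has exactly $k$ unbounded components. These stay apart when all cubes of finitely many levels are restored, and their number can grow when the probabilities are increased. The case of equal probabilities remains open.
\end{abstract}

\section{Introduction}\label{sec intro}

Fractal percolation goes back to Mandelbrot \cite{Man}. We consider it in the whole space, and we let the retention probability of a cube depend on its position inside its parent. Fix integers $N,d\geq2$, put $J:=\{0,\ldots,N-1\}^d$ and let $\pp=(p_j)_{j\in J}\in[0,1]^J$. Start from the tiling of $\IR^d$ by closed unit cubes, all of which are retained. Cut each retained cube into $N^d$ congruent closed cubes, indexed by $J$, and retain the one with index $j$ with probability $p_j$, all choices being independent. Let $D_n$ be the union of the cubes retained after $n$ such steps. The limit set is $D:=\bigcap_n D_n$. Mandelbrot's \emph{homogeneous} model is the case in which all $p_j$ are equal. For models with unequal probabilities see for instance \cite{DekMee,FalGri,RamSim}.

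This paper is about the number of unbounded connected components of $D$. On the lattice $\IZ^d$ the corresponding question has a very general answer. An ergodic percolation with finite energy has $0$, $1$ or $\infty$ infinite clusters \cite{NewSch}, and the last value does not occur \cite{BurKea} (see \cite{AKN} for the independent case). For the homogeneous fractal model in the plane, Chayes, Chayes and Durrett \cite{CCD} proved that the unbounded component is unique whenever it exists. Broman and Camia \cite{BroCam} did the same for a class of scale invariant Poissonian models, again for $d=2$. Both proofs rest on planar topology, and to our knowledge the uniqueness question has remained open for $d\geq3$.

There are two cheap ways of producing several unbounded components. One is to allow $p_j=0$, and to confine $D$ to a deterministic set that is already disconnected. The other is to make one direction impassable, see Remark \ref{rem layers}. To exclude both, we take $\pp\in(0,1)^J$ and call $\pp$ \emph{symmetric} if $p_j$ is unchanged by permutations of the coordinates of $j$ and by the reflections $j_i\mapsto N-1-j_i$. The model is then ergodic, positively associated, independent in distinct unit cubes and invariant under all lattice symmetries, and the state of any one cube can be changed at bounded cost. One might expect these properties to force uniqueness. Our main result is that they do not even force the trichotomy $0,1,\infty$.

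\begin{theorem}\label{thm main}
Let $d\geq3$ and $k\geq1$. For all sufficiently large $N$ there is an open set $\OO\subset(0,1)^J$, containing symmetric vectors, such that for every $\pp\in\OO$ the set $D$ a.s.\ has exactly $k$ unbounded connected components. The probability that all $k$ of them meet $[0,1]^d$ tends to $1$ as $N\to\infty$, uniformly in $\pp\in\OO$.
\end{theorem}

Thus the components pass through mostly the same unit cubes. The next result shows that they nevertheless cannot be connected by a finite modification. Let $D^{[n]}\supset D$ be the limit set obtained when all cubes in the first $n$ steps are retained and the later choices are left as they are.

\begin{theorem}\label{thm nomerge}
In the setting of Theorem \ref{thm main}, a.s.\ for every $n$ the $k$ unbounded components of $D$ lie in $k$ different components of $D^{[n]}$.
\end{theorem}

For Bernoulli percolation on a transitive graph, uniqueness of the infinite cluster persists when the parameter is increased \cite{HagPer,Sch}. This also fails here.

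\begin{theorem}\label{thm monotone}
Let $d\geq3$ and $K\geq1$. For all sufficiently large $N$ there are symmetric vectors $\pp^1\leq\pp^2\leq\cdots\leq\pp^K$ in $(0,1)^J$, ordered coordinatewise, such that the model with parameter $\pp^k$ a.s.\ has exactly $k$ unbounded components.
\end{theorem}

\begin{remark}
The argument of Burton and Keane applies to each $D_n$, because a unit cube is entirely contained in $D_n$ with positive probability. It says nothing about $D$, which a.s.\ contains no cube. The components in Theorem \ref{thm main} therefore separate only in the limit.
\end{remark}

\begin{remark}\label{rem layers}
Without symmetry it is easy to get infinitely many unbounded components. Let $N,d\geq3$, and let $p_j=1-\epsilon$ if $j_d=1$ and $p_j=\epsilon$ otherwise. For small $\epsilon$ the retained cubes along a hyperplane $x_d\in\IZ$ form subcritical branching processes, so $D$ misses these hyperplanes. On the other hand, each hyperplane $x_d\in\IZ+1/(N-1)$ carries a supercritical homogeneous model.
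\end{remark}

\begin{openproblem}
Our examples need unequal probabilities, and we do not decide whether the unbounded component of the homogeneous model is unique for $d\geq3$. Theorem \ref{thm main} shows that a proof of this would have to use more than the general properties listed above.
\end{openproblem}

\begin{openproblem}
Can a symmetric $\pp\in(0,1)^J$ produce infinitely many unbounded components?
\end{openproblem}

The paper is organized as follows. Section \ref{sec pre} fixes the notation and collects some general tools. In Section \ref{sec choice} we choose the retention probabilities and establish the local properties of the resulting model. The three theorems are proved in Section \ref{sec proofs}.

\section{Preliminaries}\label{sec pre}

Distances and diameters in $\IR^d$ and $\IZ^d$ refer to the maximum norm, and $e_1,\ldots,e_d$ is the standard basis. For $n\geq0$ and $z\in\IZ^d$, the set $N^{-n}(z+[0,1]^d)$ is the \emph{level-$n$ cube} with \emph{position} $z$. If $n\geq1$, its \emph{digit} is $z \bmod N\in J$, and it is a \emph{child} of the level-$(n-1)$ cube that contains it. Two cubes of the same level \emph{touch} if they intersect. A face of dimension $d-1$ is a \emph{facet}, and a face of dimension $d-2$ is a \emph{ridge}.

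Formally, the model is defined by declaring each cube of level at least 1 with digit $j$ \emph{open} with probability $p_j$, and \emph{closed} otherwise, independently of all other cubes. The level-0 cubes are retained. Any other cube is retained if it is open and its parent is retained.

A \emph{continuum} is a non-empty compact connected set. We use two standard facts about connected sets, see \cite[Chapter 5]{Nad}.
\begin{itemize}
\item[(T1)] Let $\Gamma\subset\IR^d$ be closed and connected, and suppose it contains $x$ and a point at distance at least $r$ from $x$. Then $\Gamma$ contains a continuum through $x$ which lies in the closed ball of radius $r$ around $x$ and meets the boundary of that ball.
\item[(T2)] If the projection of a continuum to a coordinate axis contains a closed interval $I$, then some subcontinuum has projection equal to $I$.
\end{itemize}
We also use two standard facts about lattices. Two sites are \emph{$*$-adjacent} if their distance is 1.
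\begin{itemize}
\item[(L1)] Let $A\subset\IZ^d$ be finite and connected in the nearest-neighbour graph. The sites of the infinite component of $\IZ^d\setminus A$ that have a nearest neighbour in $A$ form a $*$-connected set \cite{Tim}.
\item[(L2)] Colour the sites of a rectangle in $\IZ^2$ black and white, and suppose that the two endpoints of one side are white. If no white nearest-neighbour path joins them, then a black $*$-path joins that side to one of the other three sides \cite[Chapter 2]{Kes}.
\end{itemize}

The next lemma is a Peierls estimate combined with a Vitali covering argument. We will apply it to two different graphs.

\begin{lemma}\label{lem exposed}
Consider a countable graph with degrees at most $\Delta$, whose vertices are \emph{faulty} independently, each with probability at most $(4\Delta^2)^{-20}$. Call a vertex \emph{exposed} if it belongs to a finite connected set in which at least a quarter of the vertices are faulty. Then a.s.\ every connected set of exposed vertices is finite.
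\end{lemma}

\begin{proof}
A vertex $v$ belongs to at most $\Delta^{2m}$ connected sets of size $m$. The probability that one of them has at least $m/20$ faulty vertices is at most $\Delta^{2m}2^m(4\Delta^2)^{-m}=2^{-m}$. Hence a.s.\ every $v$ belongs to only finitely many finite connected sets in which the proportion of faulty vertices is at least $1/20$.

Let $P$ be a path of exposed vertices from $v$ to $v'$. For $y\in P$ choose a set $S_y\ni y$ as in the definition. Go through these sets in order of decreasing size, and select each one that is disjoint from those already selected. For a selected $S_y$, let $B_y$ be the ball of radius $2|S_y|-1$ around $y$ in the graph metric. For every $z\in P$ the set $S_z$ meets a selected $S_y$ with $|S_y|\geq|S_z|$, and then $B_y$ contains $z$ and all its neighbours. Hence there are distinct selected $y_1,\ldots,y_r$ such that $v\in B_{y_1}$, $v'\in B_{y_r}$ and consecutive balls intersect.

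Put $s:=\sum_i|S_{y_i}|$. There is a walk from $v$ to $v'$ through $y_1,\ldots,y_r$ with at most $4s$ vertices. Its union with the sets $S_{y_i}$ is connected, has at most $5s$ vertices and has at least $s/4$ faulty ones. By the first paragraph, this is possible for only finitely many $v'$.
\end{proof}

\section{Choice of the retention probabilities}\label{sec choice}

We first describe the idea. Inside the cube we draw several disjoint networks, made of boxes joined by thin wires. Digits on the networks get probability close to 1 and all other digits get probability close to 0. Each network reaches the boundary of the cube only at a bounded number of digits, called gates, and these are closed with carefully chosen probabilities.

A cube on a wire of network $a$ contains small copies of all the networks. The copies of network $b$ can carry a connection along the wire only if enough of their gates are open. We make the facet gates more reliable, and the ridge gates less reliable, as $b$ increases. The wires of network $a$ can then be made too long for the copies of network $b$ when $b<a$, and can be given too many diagonal steps for them when $b>a$, while the copies of network $a$ itself usually get through. A large connected set is thereby forced, in most places, to use the same network at consecutive levels.

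\subsection{The networks}

Fix $d\geq3$ and $K\geq1$. From now on $N$ is assumed to be large in terms of $d$ and $K$, and $C$ denotes constants that depend only on $d$ and $K$. Put
\[
G:=d^26^d,\quad \theta:=4G,\quad \beta:=\theta^{-2K},\quad M:=6/\beta,\quad h:=4M+3,
\]
and for $1\leq a\leq K$ put
\[
f_a:=N^{-\theta^{a-K}},\quad g_a:=N^{-\theta^{-K-a}},\quad \lambda_a:=\lceil f_a^{-1/2}\rceil,\quad \mu_a:=\lceil g_a^{-1/2}\rceil .
\]
Then
\begin{equation}\label{eq sizes}
N^{-1}\leq f_a\leq g_a^2,\qquad g_a\leq N^{-\beta},
\end{equation}
so that $\lambda_a\leq2\sqrt N$, $\mu_a\to\infty$ and $\mu_a/\lambda_a\to0$ as $N\to\infty$. The choice of $\theta$ gives
\begin{equation}\label{eq order}
f_b^G\geq f_a^{1/4}\quad\text{if } b<a,\qquad\qquad g_b^G\geq g_a^{1/4}\quad\text{if } b>a.
\end{equation}

Fix $a$ and let $t=t_a:=\lfloor aN/(2K+2)\rfloor$. Choose a set $T\subset\{h+1,\ldots,N-2-h\}$ which contains $h+1$ and $t$, is invariant under $s\mapsto N-1-s$, and has all gaps between consecutive elements in $[\lambda_a,3\lambda_a]$. For $y\in[0,N-1]^d$ let $y^*$ be the vector with coordinates $\min\{y_i,N-1-y_i\}$. The \emph{frame} $W_a$ is the set of $y\in[h+1,N-2-h]^d$ for which $y^*$ is, up to the order of the coordinates, of one of the forms
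\begin{equation}\label{eq frame}
(s,t,\ldots,t)\ \text{ with $s$ arbitrary},\qquad (s,h+1,t,\ldots,t)\ \text{ with } s\leq t .
\end{equation}
It is a connected union of edges of the rectangular grid with vertex set $T^d$. We call these edges \emph{links} and their endpoints \emph{nodes}. The network $S_a\subset J$ is the union of the following sets of digits.

\begin{itemize}
\item \emph{Hubs.} The hub at a node $y$ consists of the digits within distance $h$ of $y$.

\item \emph{Wires.} Consider a link from $y$ to $y+\ell e_u$, where $\lambda_a\leq\ell\leq3\lambda_a$. For each $i\neq u$, each sign and each $m\in\{1,\ldots,M\}$, this link carries the wire
\[
y+re_u\pm(4m+\chi(r))e_i,\qquad r=-h,\ldots,\ell+h .
\]
Here $\chi(r)=1$ if $\min\{r,\ell-r\}-h\in\{2,4,\ldots,2\mu_a\}$, and $\chi(r)=0$ otherwise. The part with $h<r<\ell-h$ is the \emph{span} of the wire. The rest consists of a full line of each of the two hubs.

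\item \emph{Gates.} A digit $j$ is a \emph{facet gate} if $j^*=(0,s_2,\ldots,s_d)$, and a \emph{ridge gate} if $j^*=(0,0,s_3,\ldots,s_d)$, up to order and with $|s_i-t|\leq1$ for all $i$.
\end{itemize}

To each gate we attach a sequence of digits, its \emph{lead}. For a facet gate we let the zero entry of $j^*$ run through $0,1,\ldots,2h+1$. For a ridge gate we let the two zero entries run through $(0,0),(1,1),(2,1),\ldots,(2h+1,1)$. In both cases we move inwards from the gate and keep the other coordinates of $j$ fixed. A lead thus consists of its gate and a full line of a hub. The leads that enter a given hub form a \emph{port}. A facet port has $3^{d-1}$ disjoint leads and a ridge port has $3^{d-2}\geq3$.

A \emph{step} is a pair of consecutive digits of a wire or lead. It is \emph{diagonal} if the two digits differ in two coordinates, and the two digits are then called \emph{slanted}. A wire has $4\mu_a+2$ slanted digits, all in its span. Every ridge gate is slanted, and no digit on the lead of a facet gate is slanted.

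The following properties can be read off from the definitions. The set $S_a$ and its two sets of gates are invariant under the symmetries of the cube. There are at most $G$ gates and at most $CN/\lambda_a$ hubs and wires, and $|S_a|\leq CN$. Each hub, wire and lead has diameter at most $4\lambda_a$. The wires of one link are disjoint. A digit of $S_a$ with a coordinate in $\{0,N-1\}$ is a gate, and one with two such coordinates is a ridge gate.

\begin{lemma}\label{lem geometry}
Let $n\geq1$.
\begin{itemize}
\item[$(i)$] If $a\neq b$, then no level-$n$ cube with digit in $S_a$ touches a level-$n$ cube with digit in $S_b$.
\item[$(ii)$] Form a graph on the level-$n$ cubes with digit in $S_a$ by joining those that touch. In every parent cube, delete one step of every span from this graph. Then the union of the cubes in any remaining component has diameter less than $8\lambda_aN^{-n}$.
\end{itemize}
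\end{lemma}

\begin{proof}
(i) If cubes with digits $j$ and $j'$ touch, then $j^*$ and $j'^*$ are within distance 1. Since $S_a$ lies within distance $h+1$ of $W_a$, it is enough to show that $y^*$ and $y'^*$ are at distance at least $N/C$ for $y\in W_a$ and $y'\in W_b$. Sorting the coordinates does not increase distances. If both vectors have the first form in \eqref{eq frame}, their second largest coordinates are $t_a$ and $t_b$, because $d\geq3$. If both have the second form, their largest coordinates are $t_a$ and $t_b$. Suppose finally that $y^*$ has the first form and $y'^*$ the second. Then either the largest coordinates are $t_a$ and $t_b$, or the smallest coordinates are $t_a$ and $h+1$.

(ii) A span stays within distance $h-2$ of its link. It is therefore at distance at least 3 from the gates, from the other spans of the same link, and from the spans of the other links with a common node. Links without a common node are at distance at least $\lambda_a$, and so are a link and a node not on it. Hence a cube of a span touches only its predecessor and its successor on the wire, except that the two end cubes touch several cubes of their hubs.

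Without passing through a whole span, one can thus get from a hub to another hub only through gates. This leads only to the mirror images of the hub in the parents that share the facet or ridge in question, and these are within distance $C$. So each remaining component lies within distance $(3\lambda_a+C)N^{-n}$ of a single hub.
\end{proof}

\subsection{The parameters and the defective cubes}

Fix $k\in\{1,\ldots,K\}$. From now on $a$ and $b$ range over $\{1,\ldots,k\}$, and the digits outside $S_1\cup\cdots\cup S_k$ are called \emph{stray}. Let $\OO_k$ be the set of $\pp\in(0,1)^J$ such that
\[
\begin{array}{rl}
f_a<1-p_j<2f_a & \text{if $j$ is a facet gate of } S_a,\\[2pt]
g_a<1-p_j<2g_a & \text{if $j$ is a ridge gate of } S_a,\\[2pt]
1-p_j<e^{-N} & \text{if $j$ is any other digit of } S_a,\\[2pt]
p_j<e^{-N} & \text{if $j$ is stray.}
\end{array}
\]
This set is open and contains symmetric vectors. We assume from now on that $\pp\in\OO_k$. All estimates will be uniform in $\pp$.

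Let $Q$ be a cube of any level, and let $(j,j')$ be a step of a span of $S_a$. Write $R$ for the child of $Q$ with digit $j$. For $b\neq a$, the step is \emph{$b$-blocked in $Q$} if either
\begin{itemize}
\item all children of $R$ whose digit is a gate of $S_b$ are closed, or
\item the step is diagonal and all children of $R$ whose digit is a ridge gate of $S_b$ are closed.
\end{itemize}
We call $Q$ \emph{defective} if it has an open child with a stray digit, or if for some $a\neq b$ some span of $S_a$ has no $b$-blocked step in $Q$. This definition does not ask whether $Q$ is retained.

\begin{lemma}\label{lem defect}
The events $\{Q\text{ is defective}\}$, where $Q$ ranges over the cubes of all levels, are independent. Each has probability at most $\exp(-N^{\beta/5})$.
\end{lemma}

\begin{proof}
The event for $Q$ depends on the states of its children with a stray digit and of its grandchildren with a gate digit. No state is used for two different cubes $Q$, which gives independence.

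A span of $S_a$ has at least $\lambda_a/2$ steps, at least $\mu_a$ of them are diagonal, and different steps are $b$-blocked independently. If $b<a$, then each step is $b$-blocked with probability at least $f_b^G$. If $b>a$, then each diagonal step is $b$-blocked with probability at least $g_b^G$. By \eqref{eq sizes} and \eqref{eq order}, we have $\lambda_af_b^G\geq f_a^{-1/4}\geq N^{\beta/4}$ in the first case and $\mu_ag_b^G\geq g_a^{-1/4}\geq N^{\beta/4}$ in the second. Hence $Q$ is defective with probability at most
\[
N^de^{-N}+CN\exp(-N^{\beta/4}/2)\leq\exp(-N^{\beta/5}).\qedhere
\]
\end{proof}

For $n\geq1$ let $D_n^a$ be the union of the retained level-$n$ cubes with digit in $S_a$. By Lemma \ref{lem geometry}(i), the closed sets $D_n^1,\ldots,D_n^k$ are disjoint. The next lemma says that, away from defective cubes, a continuum cannot change network, either within a level or from one level to the next.

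\begin{lemma}\label{lem type}
Let $n\geq0$ and let $\gamma\subset D_{n+1}$ be a continuum that meets no retained defective cube of level $n$.
\begin{itemize}
\item[$(i)$] There is exactly one $a$ with $\gamma\subset D^a_{n+1}$. Every retained level-$(n+1)$ cube that meets $\gamma$ has its digit in $S_a$.
\item[$(ii)$] If moreover $\gamma\subset D^b_{n+2}$ and $\diam\gamma\geq8\lambda_aN^{-n-1}$, then $b=a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If a retained level-$(n+1)$ cube meets $\gamma$, then its parent is retained and meets $\gamma$. The parent is therefore not defective, and the digit is not stray. The claim follows because $\gamma$ is connected and the sets $D^a_{n+1}$ are closed and disjoint.

(ii) Suppose $b\neq a$. Let $\RR$ be the family of retained level-$(n+2)$ cubes with digit in $S_b$ that meet $\gamma$. It covers $\gamma$, so it is connected under touching. By (i), the parents of its members have digits in $S_a$, and the grandparents are not defective.

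Let $R\neq R'$ be the parents of two touching members of $\RR$. These two members meet inside $R\cap R'$. So their digits are gates of $S_b$, and they are ridge gates if $R\cap R'$ is a ridge. As both members are open, $R$ and $R'$ are not the two cubes of a $b$-blocked step. Now apply Lemma \ref{lem geometry}(ii) at level $n+1$, deleting a $b$-blocked step from each span in each non-defective level-$n$ cube, and an arbitrary step from every other span. The parents of the members of $\RR$ all lie in one remaining component. Hence $\diam\gamma<8\lambda_aN^{-n-1}$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

We keep the assumptions of Section \ref{sec choice}. The proof of Theorem \ref{thm main} has three parts, which we state separately. First, each network gives rise to an unbounded connected set.

\begin{theorem}\label{thm exist}
A.s.\ there are unbounded connected sets $\Lambda_1,\ldots,\Lambda_k$ with $\Lambda_a\subset\bigcap_{n\geq1}D_n^a$. The probability that all of them meet $[0,1]^d$ tends to $1$ as $N\to\infty$.
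\end{theorem}

\noindent Second, the sets constructed in that proof account for all unbounded components.

\begin{theorem}\label{thm absorb}
A.s.\ every unbounded component of $D$ contains one of $\Lambda_1,\ldots,\Lambda_k$.
\end{theorem}

\noindent Third, they can be told apart by a continuous function. Let $U$ be the union of the unbounded components of $D$.

\begin{theorem}\label{thm label}
A.s.\ there is a locally constant function $\tau:U\to\{1,\ldots,k\}$ such that every $x\in U$ belongs to $D_n^{\tau(x)}$ for at least one $n\geq1$.
\end{theorem}

These statements are proved in Sections \ref{sec exist}--\ref{sec label} and put together in Section \ref{sec conclusion}.

\subsection{Proof of Theorem \ref{thm exist}}\label{sec exist}

We look for a tree of retained cubes in which every cube has enough children to pass connections on to the next level. Recursions of this kind go back to \cite{CCD,DekMee}. The use of connected families of children, glued along lower-dimensional faces, follows \cite{FalGri} and \cite[Section 3]{BBCJM}. We need two grades of goodness, since ridge gates fail much more often than a long wire could tolerate in each of its cubes.

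Fix $a$ and omit it from $f_a,g_a,\lambda_a,\mu_a$. Every cube is \emph{$0$-good} and \emph{$0$-excellent}. Suppose that both notions have been defined for $m$. A digit $j\in S_a$ is an \emph{$m$-flaw} of a cube $Q$ if the child of $Q$ with digit $j$ is closed, or is not $m$-good, or if $j$ is slanted and this child is not $m$-excellent. The cube $Q$ is \emph{$(m+1)$-good} if
\begin{itemize}
\item[(G1)] $Q$ is not defective;
\item[(G2)] every hub contains at most $2h$ $m$-flaws;
\item[(G3)] every link carries a wire without $m$-flaws;
\item[(G4)] in every facet port, at most one lead contains an $m$-flaw;
\item[(G5)] the total number of $m$-flaws is at most $B:=g^{1/4}N/\lambda$.
\end{itemize}
It is \emph{$(m+1)$-excellent} if in addition
\begin{itemize}
\item[(G6)] in every ridge port, at most one lead contains an $m$-flaw.
\end{itemize}
By induction, both properties become more restrictive as $m$ grows. A cube is \emph{good} if it is $m$-good for all $m$, and \emph{excellent} if it is $m$-excellent for all $m$. The finite set of $m$-flaws of $Q$ increases with $m$ and is eventually constant. We call its final elements the \emph{flaws} of $Q$. A good cube satisfies (G1)--(G5) with flaws in place of $m$-flaws, and an excellent cube also satisfies (G6).

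\begin{lemma}\label{lem good}
A cube is good with probability at least $1-f$, and excellent with probability at least $1-g$.
\end{lemma}

\begin{proof}
We prove these bounds for $m$-good and $m$-excellent cubes by induction on $m$. They are trivial for $m=0$. Assume them for $m$. Distinct digits are $m$-flaws of $Q$ independently, with probability at most $3g$ for a slanted digit and at most $3f$ for any other digit.

By Lemma \ref{lem defect}, (G1) fails with probability at most $N^{-2}$. Condition (G2) fails with probability at most $CN(3g)^{2h+1}\leq CN^{-2}$. A given wire contains an $m$-flaw with probability at most $C(\lambda f+\mu g)\leq C\sqrt g$. Each link carries at least $M$ disjoint wires and $g^{M/2}\leq N^{-3}$, so (G3) fails with probability at most $CN^{-2}$. The leads of a facet port are disjoint, have bounded length and contain no slanted digit, so (G4) fails with probability at most $Cf^2$. In the same way, (G6) fails with probability at most $Cg^2$.

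The expected number of $m$-flaws is at most
\[
C\Bigl(Nf+\frac N\lambda\,\mu g\Bigr)\leq C\,\frac N\lambda\sqrt g=Cg^{1/4}B .
\]
By Chernoff's bound, (G5) fails with probability at most $(Cg^{1/4})^B\leq2^{-B}$. This is at most $N^{-2}$, since $B\geq N^{1/4}/2$.

Altogether, $Q$ fails to be $(m+1)$-good with probability at most $CN^{-2}+Cf^2\leq f$. It fails to be $(m+1)$-excellent with probability at most $f+Cg^2\leq g$. Here we used \eqref{eq sizes}.
\end{proof}

A \emph{slice} of a hub is the set of its digits that have a given value in one coordinate. The \emph{core} of a good cube $Q$ is the family of its children whose digit lies on a wire, lead or slice without flaws. These children are open and good. Two cubes of the same level are \emph{joined} if both are good and their intersection is a facet, or if both are excellent and their intersection is a ridge.

\begin{lemma}\label{lem core}
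Let $Q$ be a good cube.
\begin{itemize}
\item[$(i)$] The core of $Q$ is non-empty, and it is connected under the relation of being joined.
\item[$(ii)$] If $Q$ and $Q'$ are joined, then some cube in the core of $Q$ is joined to some cube in the core of $Q'$.
\item[$(iii)$] A child of $Q$ belongs to the core if its digit is in $S_a$ and at distance more than $4\lambda$ from every flaw.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A hub has $2h+1$ disjoint slices perpendicular to each axis. By (G2), at least one of these has no flaw. Slices perpendicular to different axes intersect, so the flawless slices of a hub form a connected family. Consecutive cubes of a flawless wire or lead are joined, by the definition of a flaw. Such a wire or lead contains a full line of each hub that it enters, so it meets a flawless slice of that hub. The claim now follows from (G3) and the connectedness of the frame.

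(ii) Choose a port of $Q$ whose gates lie along the facet or ridge $Q\cap Q'$, taking a facet port in the first case and a ridge port in the second. Its mirror image is a port of $Q'$. The gates of the two ports face each other in at least three pairs. By (G4) or (G6), there is a pair in which both leads are flawless. The intersection of these two gate cubes is a facet in the first case and a ridge in the second. In the second case their digits are slanted, so both cubes are excellent.

(iii) The digit lies on a hub, wire or lead, and each of these has diameter at most $4\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exist}]
Call a unit cube \emph{faulty} if it fails to be good for at least one $a$. Unit cubes are faulty independently, with a common probability of at most $Kf_1$, which tends to 0 as $N\to\infty$. So the unit cubes that are not faulty form a supercritical site percolation on $\IZ^d$, where adjacency means sharing a facet. Let $\KK_0$ be its infinite cluster, which is a.s.\ unique \cite{AKN,BurKea}. The probability that $[0,1]^d\in\KK_0$ tends to 1.

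For each $a$ put $\KK^a_0:=\KK_0$, and let $\KK^a_{n+1}$ be the union of the cores of the cubes in $\KK^a_n$. For $n\geq1$, the cubes in $\KK_n^a$ are retained and good and have digits in $S_a$. Define
\[
\Lambda_a:=\bigcap_{n\geq0}\ \bigcup_{Q\in\KK^a_n}Q .
\]
Let $A$ be a finite connected subfamily of $\KK_0$. By Lemma \ref{lem core} and induction, the descendants of $A$ in $\KK_n^a$ are connected under being joined. Their unions thus form a decreasing sequence of continua. The intersection of this sequence is a continuum that meets every cube of $A$. As $A$ increases to $\KK_0$, these continua increase to $\Lambda_a$. Hence $\Lambda_a$ is connected and meets every cube of $\KK_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm absorb}}\label{sec absorb}

The strategy is to follow an unbounded component down through the levels. At level 0 it has a piece that is surrounded by cubes of $\KK_0$. Flaws are sparse, so this piece has a smaller piece that avoids them, and the smaller piece lies in the cores. It is still long enough for Lemma \ref{lem type} to keep it on the same network, so the argument can be repeated.

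\begin{proof}[Proof of Theorem \ref{thm absorb}]
Apply Lemma \ref{lem exposed} to the graph of touching unit cubes, with faulty cubes as in the previous proof. We claim that if $Q$ is not exposed, then every unit cube $Q'$ that touches $Q$, including $Q$ itself, belongs to $\KK_0$.

Certainly $Q'$ is not faulty. Suppose that its cluster is finite. By (L1), the exterior boundary $A$ of this cluster is connected under touching, and it consists of faulty cubes. It meets both half-lines from $Q'$ parallel to $e_1$. So $Q'$ is connected to $A$ by a row of at most $|A|$ cubes. Together with $A$ and $Q$, this row forms a connected set of at most $2|A|+1$ cubes. Then $Q$ is exposed, and this contradiction proves the claim.

Let $\Gamma$ be an unbounded component of $D$. We will find an index $a$ and continua $\Gamma\supset\gamma_0\supset\gamma_1\supset\cdots$ such that, for every $n$,
\begin{itemize}
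\item[(a)] $\diam\gamma_n\geq N^{-n}/2$;
\item[(b)] every retained level-$n$ cube that meets $\gamma_n$ belongs to $\KK_n^a$;
\item[(c)] $\gamma_n\subset D^a_{n+1}$.
\end{itemize}
By (b), a point of $\bigcap_n\gamma_n$ lies in $\Gamma\cap\Lambda_a$. Since $\Lambda_a\subset D$ is connected, this gives $\Lambda_a\subset\Gamma$.

The unit cubes that meet $\Gamma$ form an infinite connected family, so one of them, say $Q$, is not exposed. Apply (T1) to a point of $\Gamma\cap Q$ with $r=1/2$, and call the resulting continuum $\gamma_0$. By the claim, it meets only unit cubes of $\KK_0$. These are not defective, so Lemma \ref{lem type}(i) gives an $a$ with $\gamma_0\subset D_1^a$. Thus (a)--(c) hold for $n=0$.

Suppose that $\gamma_n$ has been found. By (T1) it contains a continuum $\gamma$ with $N^{-n}/2\leq\diam\gamma\leq N^{-n}$. At most $3^d$ retained level-$n$ cubes meet $\gamma$. They are good by (b), so together they have at most $3^dB$ children whose digit is a flaw.

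Measure lengths in units of $N^{-n-1}$. The projection of $\gamma$ to some axis is an interval of length at least $N/2$. Remove from it all points within distance $4\lambda$ of the projections of the flawed children. The removed length is at most $3^dB(8\lambda+1)$, and at most $3^dB+1$ intervals remain. Since $B\lambda=g^{1/4}N=o(N)$ and $\lambda=o(N)$, one of them contains a closed interval of length $8\lambda$. By (T2), some continuum $\gamma_{n+1}\subset\gamma$ projects onto this interval. In particular (a) holds for $n+1$.

Let $R$ be a retained level-$(n+1)$ cube that meets $\gamma_{n+1}$. Its parent belongs to $\KK^a_n$. Its digit is in $S_a$ by Lemma \ref{lem type}(i), and it is at distance more than $4\lambda$ from every flaw of the parent. So $R\in\KK^a_{n+1}$ by Lemma \ref{lem core}(iii), which is (b) for $n+1$. In particular no such $R$ is defective. Lemma \ref{lem type}(i), applied at level $n+1$, gives $\gamma_{n+1}\subset D^b_{n+2}$ for some $b$. Lemma \ref{lem type}(ii), applied at level $n$, gives $b=a$. This is (c) for $n+1$.
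\end{proof}

\subsection{Proof of Theorem \ref{thm label}}\label{sec label}

Open stray cubes occur at every level, and they do connect different networks at that level. We must show that no such connection survives in the limit. We label a point by the network on which it lies at a level where there are few defective cubes nearby. To see that the level does not matter, we follow a long path from the point, and draw a two-dimensional picture of the labels along the path at all intermediate levels. Two different labels would have to be separated in this picture by a long chain of defective cubes.

Let $\GG$ be the graph whose vertices are the cubes of all levels $n\geq0$. Two cubes are adjacent if their levels differ by at most 2 and their distance is at most $5N$ times the larger of their side lengths. This is a version of the hyperbolic filling of $\IR^d$, as in \cite{BouPaj}. Its degrees are at most $5(12N^3)^d$. By Lemma \ref{lem defect}, we may apply Lemma \ref{lem exposed} to $\GG$ with the defective cubes as the faulty vertices. In this subsection ``exposed'' refers to $\GG$, and we work on the event that all connected sets of exposed cubes are finite. In particular, all connected sets of defective cubes are finite.

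Call a pair $(x,n)$ \emph{quiet} if there is no defective cube of level $n$ or $n+1$ within distance $2N^{-n}$ of $x$. If $(x,n)$ is quiet and $x\in D_{n+1}$, then $x\in D^a_{n+1}$ for exactly one $a$, which we denote by $\tau(x,n)$.

Say that level $n$ is \emph{safe for $x$} if some level-$n$ cube that is not exposed is at distance less than $N^{-n}$ from $x$. In that case $(x,n)$ is quiet, since a cube equal or adjacent to a defective cube is exposed. Every $x$ has a safe level, because a nested sequence of cubes containing $x$ is an infinite path in $\GG$.

\begin{lemma}\label{lem consistent}
If $x\in U$ and the levels $n<n'$ are both safe for $x$, then $\tau(x,n)=\tau(x,n')$.
\end{lemma}

\begin{proof}
Consider the defective cubes of level at most $n'+1$ within distance 2 of $x$. Let $\WW$ be the set of all defective cubes that are connected to one of these by a path of defective cubes in $\GG$. Then $\WW$ is finite.

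The retained level-$(n'+1)$ cubes that meet the component of $x$ in $D$ form an infinite family that is connected under touching. So there is a polygonal path $\pi$ in $D_{n'+1}$ from $x$ to a point at distance more than 2 from $x$ and from every cube of $\WW$. Divide $\pi$ into pieces of diameter at most $N^{-n'}$ by points $x=x_0,x_1,\ldots,x_I$, where $x_I$ is its endpoint. Colour a site $(i,m)$ of the rectangle $\{0,\ldots,I\}\times\{n,\ldots,n'\}$ white if $(x_i,m)$ is quiet, and black otherwise. Give each white site the label $\tau(x_i,m)$.

We first check that white nearest neighbours have equal labels. For $(i,m)$ and $(i+1,m)$, the piece of $\pi$ between $x_i$ and $x_{i+1}$ meets no defective level-$m$ cube, and Lemma \ref{lem type}(i) applies. For $(i,m)$ and $(i,m+1)$, note that $\pi$ has diameter more than 2. By (T1), it contains a continuum $\gamma$ through $x_i$ that has diameter at least $N^{-m}$ and stays within distance $N^{-m}$ of $x_i$. This continuum lies in $D_{m+2}$ and meets no defective cube of level $m$ or $m+1$. By Lemma \ref{lem type}(i), it is contained in $D^a_{m+1}\cap D^b_{m+2}$, where $a$ and $b$ are the two labels. Since $8\lambda_a\leq N$, Lemma \ref{lem type}(ii) gives $a=b$.

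Suppose that $\tau(x,n)\neq\tau(x,n')$. Then no white nearest-neighbour path joins the corners $(0,n)$ and $(0,n')$. By (L2), there is a black $*$-path from a site $(0,m_0)$ with $n<m_0<n'$ to one of the other three sides. For each site $(i,m)$ of this path choose a \emph{witness}, that is, a defective cube of level $m$ or $m+1$ within distance $2N^{-m}$ of $x_i$.

Let $(i,m)$ and $(i',m')$ be consecutive sites with $m\leq m'$. The levels of their witnesses differ by at most 2. Their distance is at most $5N^{-m}$, and the first witness has side length at least $N^{-m-1}$. So the two witnesses are equal or adjacent in $\GG$. Hence the set $A$ of all witnesses is connected, and $A\subset\WW$. By the choice of $x_I$, the black path does not reach the side $i=I$. It therefore reaches the side $m=n^*$, where $n^*$ is $n$ or $n'$.

The set $A$ now contains a cube of level $m_0$ or $m_0+1$, and a cube of level $n^*$ or $n^*+1$. Levels change by at most 2 along an edge of $\GG$, so
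\[
|m_0-n^*|\leq2|A|-1 .
\]
For each level from $m_0$ to $n^*$ choose a cube of that level containing $x$, and let $Q^*$ be a cube that makes level $n^*$ safe for $x$. Together with $A$, these cubes form a connected subset of $\GG$ of size at most $3|A|+1\leq4|A|$. Hence $Q^*$ is exposed, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm label}]
For $x\in U$ put $\tau(x):=\tau(x,n)$, where $n$ is any level that is safe for $x$. This is well defined by Lemma \ref{lem consistent}, and $x\in D^{\tau(x)}_{n+1}$. If $y\in U$ is close enough to $x$, then $n$ is also safe for $y$, and $y$ lies in none of the closed sets $D^b_{n+1}$ with $b\neq\tau(x)$. Hence $\tau(y)=\tau(x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm main}, \ref{thm nomerge} and \ref{thm monotone}}\label{sec conclusion}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $K=k$ and $\OO=\OO_k$. By Theorems \ref{thm exist} and \ref{thm absorb}, the unbounded components of $D$ are precisely the components that contain one of $\Lambda_1,\ldots,\Lambda_k$. The function $\tau$ of Theorem \ref{thm label} is constant on each of them. It equals $a$ on $\Lambda_a$, because $\Lambda_a\subset D^a_n$ for every $n\geq1$. So there are exactly $k$ unbounded components. The last assertion follows from Theorem \ref{thm exist}.
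\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nomerge}]
Fix $n$. Multiplication by $N^n$ maps the cubes of level $m+n$ to the cubes of level $m$, and for $m\geq1$ it preserves digits. So $N^nD^{[n]}$ is the limit set of a copy of the model. The set $N^n\Lambda_a$ is unbounded and connected, and at every level $m\geq1$ it is covered by retained cubes of this copy with digits in $S_a$. The function given by Theorem \ref{thm label} for the copy therefore equals $a$ on $N^n\Lambda_a$. Hence $\Lambda_1,\ldots,\Lambda_k$ a.s.\ lie in different components of $D^{[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm monotone}]
The proof of Theorem \ref{thm main} gives exactly $k$ unbounded components for every $k\leq K$ and every $\pp\in\OO_k$. Let $\pp^k\in\OO_k$ be the vector in which each coordinate is the midpoint of its allowed interval. It is symmetric. It differs from $\pp^{k+1}$ only on $S_{k+1}$, where its coordinates equal $e^{-N}/2$ and those of $\pp^{k+1}$ exceed $1/2$. Hence $\pp^k\leq\pp^{k+1}$.
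\end{proof}

\end{document}
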